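\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{slashed}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\s}[1]{\slashed{#1}}
\newcommand{\an}[1]{\langle #1\rangle}

\begin{document}

\title{Analytic reduction of electroweak amplitudes with any number of photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tree amplitude of $e^-e^+\to\nu_e\bar\nu_e+n\ga$ in the Standard Model is
brought to the form of $Z^0$ exchange for every $n$, for arbitrary
polarizations, and with the electron and $W$ masses kept exactly. All $W$
diagrams go into explicit scalar coefficients. For massless electrons and
photons of equal helicity they are summed in closed form, giving one product of
$2\times2$ matrices for each ordering of the photons. The same product gives the
equal-helicity $W$-exchange amplitude of any four massless fermions.
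\end{abstract}

\maketitle

Baek, Shim, Song and Yu~\cite{bssy} observed that the five tree diagrams of
$e^-(p_1)e^+(p_2)\to\nu_e(k_1)\bar\nu_e(k_2)\ga(q)$ in the Standard Model (SM)
add up to an expression with the spinor structure of the two $Z^0$ diagrams
alone. For a massless electron it reads
\begin{align}
\M_1={}&\frac{eg_W^2}{2D_Z}\,\bar u(k_1)\ga_\mu P_Lv(k_2)\;\bar v(p_2)\bigg[
\frac{\ga^\mu(\s\ep^*\s q+2p_1\cdot\ep^*)}{2p_1\cdot q}(E_{1L}P_L+\ep_RP_R)
\nonumber\\
&+\frac{(\s\ep^*\s q-2p_2\cdot\ep^*)\ga^\mu}{2p_2\cdot q}(E_{2L}P_L+\ep_RP_R)
+\ga^\mu(k_2-p_1)\cdot\ep^*A_LP_L\bigg]u(p_1).
\label{one}
\end{align}
Here $\ep^\mu$ is the photon polarization, $P_{L,R}=(1\mp\ga_5)/2$,
$g_W=e/\sin\theta_W$, $\ep_R=\sin^2\theta_W$, $\ep_L=\ep_R-\frac12$ and
$D_Z=\cos^2\theta_W(2k_1\cdot k_2-m_Z^2)$. With $d_0=(p_1-k_1)^2-m_W^2$ and
$d_1=(p_2-k_2)^2-m_W^2$, the coefficients are
\begin{equation}
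E_{1L}=\ep_L+D_Z\frac{d_0-2p_1\cdot q}{d_0d_1},\quad
E_{2L}=\ep_L+D_Z\frac{d_1-2p_2\cdot q}{d_0d_1},\quad
A_L=-\frac{2D_Z}{d_0d_1}.
\label{coef}
\end{equation}
The $W$ terms are given with the sign of Ref.~\cite{choi}, which also covers
anomalous $\ga WW$ couplings. This sign is opposite to the one printed in
Ref.~\cite{bssy}, and it yields the Fermi limit $\ep_L+1$.

Less is known analytically for more photons. Was~\cite{was} split the two-photon
amplitude into gauge-invariant parts for use in the event generator of
Ref.~\cite{kk}. Mahlon and Yan~\cite{my} and Mahlon~\cite{mahlon} solved the
electroweak recursion relations for any number of photons in special helicity
states. Their work includes charged lines with both ends off shell, but is
restricted to the high-energy limit, where $m_W$ is dropped. With masses, closed
equal-helicity formulas exist for one on-shell massive pair~\cite{frt,los}, which
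may be a $W$ pair, and for two massive quark lines joined by a gluon~\cite{los}.
Massive QED has been worked out through nine external particles~\cite{cm}. We
know of no formula of this kind for the exchange of a virtual massive $W$. Below,
Eq.~(\ref{one}) is extended to any number of photons and to $m_e\ne0$, with the
result~(\ref{gen}). For equal helicities and massless fermions all the diagrams
are then summed, with the results~(\ref{main}) and~(\ref{charges}).

We collect the $n$ outgoing photons in the field
$A^\mu=\sum_i\eta_i\ep_i^{*\mu}e^{iq_i\cdot x}$, where
$q_i^2=q_i\cdot\ep_i^*=0$ and the $\eta_i$ are commuting markers with
$\eta_i^2=0$. The symbol $\int$ means that one integrates over $x$, takes the
coefficient of $\eta_1\cdots\eta_n$, and drops the factor $(2\pi)^4\delta^4$ of
momentum conservation. Inverse operators stand for their expansions in $A$, which
terminate. The momenta are generic, so a solution of a wave equation is fixed by
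its free term. For charge $-e$ we put $\Pi_\mu=i\partial_\mu+eA_\mu$ and
$G_{\mu\nu}=[\Pi_\mu,\Pi_\nu]$. As in the second-order treatment of
fermions~\cite{second},
\begin{equation}
\s\Pi\s\Pi=\Pi^2+\Sigma,\qquad
\Sigma=\tfrac12\ga^\mu\ga^\nu G_{\mu\nu}=e\sum_i\eta_if_i\,e^{iq_i\cdot x},
\qquad f_i=\s\ep_i^*\s q_i .
\label{square}
\end{equation}
The reduction rests on two relations for commuting spinors $w_1,\dots,w_4$,
\begin{subequations}
\begin{align}
2G^{\mu\nu}\,\bar w_3\ga_\nu P_Lw_4
&=\bar w_3\ga^\mu P_L\Sigma w_4-\bar w_3\Sigma\ga^\mu P_Lw_4,
\label{split}\\
-(\bar w_1\ga_\mu P_Lw_2)(\bar w_3f_i\ga^\mu P_Lw_4)
&=(\bar w_1f_i\ga_\mu P_Lw_2)(\bar w_3\ga^\mu P_Lw_4).
\label{move}
\end{align}
\end{subequations}
The first is the commutator $[\ga^\mu,\Sigma]=2G^{\mu\nu}\ga_\nu$. It expresses
the known fact that a magnetic coupling with $g=2$ acts as the same Lorentz
generator for spin $\frac12$ and spin 1~\cite{bkb}. The second holds because the
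product of the two currents is an antisymmetric form in the two-component spinors
$\bar w_1P_R$ and $\bar w_3P_R$, on which $f_i$ acts as a traceless matrix. Both
relations preserve the form of the currents, so they can be iterated. We also
need the Fierz identities
\begin{subequations}
\begin{align}
(\bar w_1\ga_\mu P_Lw_2)(\bar w_3\ga^\mu P_Lw_4)
&=-(\bar w_1\ga^\mu P_Lw_4)(\bar w_3\ga_\mu P_Lw_2),
\label{fv}\\
(\bar w_1P_Lw_2)(\bar w_3P_Rw_4)
&=\tfrac12(\bar w_1\ga^\mu P_Rw_4)(\bar w_3\ga_\mu P_Lw_2).
\label{fs}
\end{align}
\end{subequations}

In the unitary gauge of the SM with massless neutrinos, each tree diagram of
$e^-e^+\to\nu_e\bar\nu_e+n\ga$ has two fermion lines. They are joined either by a
$Z^0$, which does not radiate, or by a $W$ line carrying any number of $\ga WW$
and $\ga\ga WW$ vertices. Let $\psi$ and $\bar\psi$ be the solutions of the Dirac
equation in the field $A$ whose free terms are $u(p_1)e^{-ip_1\cdot x}$ and
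$\bar v(p_2)e^{-ip_2\cdot x}$. The two classes of diagrams sum to
\begin{subequations}
\begin{align}
\M_Z&=\frac{g_W^2}{2D_Z}\,\bar u(k_1)\ga_\mu P_Lv(k_2)
\int e^{i(k_1+k_2)\cdot x}\,\bar\psi\ga^\mu(\ep_LP_L+\ep_RP_R)\psi,
\label{MZ}\\
\M_W&=-\frac{g_W^2}{2}\int J'_\mu W^\mu ,
\label{MW}
\end{align}
\end{subequations}
where the minus sign is due to Fermi statistics. The charged currents are
$J^\mu=e^{ik_1\cdot x}\bar u(k_1)\ga^\mu P_L\psi$ and
$J'^\mu=e^{ik_2\cdot x}\bar\psi\ga^\mu P_Lv(k_2)$, and $W^\mu$ obeys the SM field
equation
\begin{equation}
K^{\mu\nu}W_\nu-\Pi^\mu\,\Pi\cdot W=J^\mu,\qquad
K^{\mu\nu}=(\Pi^2-m_W^2)g^{\mu\nu}+2G^{\mu\nu}.
\label{Weq}
\end{equation}
The photons are on shell, so $\partial_\nu G^{\mu\nu}=0$ and
$[\Pi^\mu,\Pi^2]=2G^{\mu\nu}\Pi_\nu$. It follows that
$K^{\mu\nu}\Pi_\nu=\Pi^\mu(\Pi^2-m_W^2)$ and
$\Pi_\mu K^{\mu\nu}=(\Pi^2-m_W^2)\Pi^\nu$. The divergence of Eq.~(\ref{Weq}) then
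gives $\Pi\cdot W=-\Pi\cdot J/m_W^2$, and hence
\begin{equation}
W^\mu=(K^{-1}J)^\mu-\frac1{m_W^2}\,\Pi^\mu\Delta\,\Pi\cdot J,\qquad
\Delta=(\Pi^2-m_W^2)^{-1}.
\end{equation}
Using the Dirac equations on both lines, we obtain
\begin{equation}
\M_W=-\frac{g_W^2}{2}\int J'\cdot K^{-1}J
+\frac{g_W^2m_e^2}{2m_W^2}\int\big[e^{ik_2\cdot x}\bar\psi P_Lv(k_2)\big]\,
\Delta\,\big[e^{ik_1\cdot x}\bar u(k_1)P_R\psi\big].
\label{two}
\end{equation}
These are the $W$ and Goldstone exchanges of Fujikawa's nonlinear
gauge~\cite{fuji}.

By Eq.~(\ref{square}), $\psi$ and $\bar\psi$ are annihilated by
$\Pi^2+\Sigma-m_e^2$. When $\psi$, $\bar\psi$, $K^{-1}$ and $\Delta$ are expanded
in $A$, the insertions from $\Pi^2$ are scalars and have the same form all along
the charged line. Only the magnetic insertions act on spinors. On the electron
leg such an insertion puts $f_i$ on the side of $u(p_1)$, and on the positron leg
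it puts $f_i$ on the side of $\bar v(p_2)$. On the $W$ line Eq.~(\ref{split})
gives two terms, one with $f_i$ on the side of $u(p_1)$ and one with $-f_i$ on
the side of $\bar u(k_1)$. Several terms of the second kind produce
$\bar u(k_1)(-f_i)\cdots(-f_j)$, and Eq.~(\ref{move}) carries this string to the
side of $\bar v(p_2)$ as $f_j\cdots f_i$. No photon is then left on a neutrino
spinor. Equation~(\ref{fv}) turns the first term of Eq.~(\ref{two}) into the
$P_L$ structures of $\M_Z$, and Eq.~(\ref{fs}) turns the second term into its
$P_R$ structures.

To write the result, call a \emph{route} a sequence of $r$ steps, read from the
electron to the positron, that uses each photon once. A step is an unordered pair
of photons, or a single photon with one of three labels. The label is 0 for a
scalar insertion, 1 for $f_i$ on the side of $u(p_1)$, and 2 for $f_i$ on the
side of $\bar v(p_2)$. Let $\ell_t$ be the photon momentum emitted in the first
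$t$ steps. Suppose that the neutrino is emitted after step $a$ and the
antineutrino after step $b$, with $0\le a\le b\le r$. Put $\kappa_t=0$, $k_1$ and
$k_1+k_2$ for $t\le a$, $a<t\le b$ and $t>b$, respectively. Apart from powers of
$e$, step $t$ contributes $-V_t$, where $V_t=2\ep_i^*\cdot\ep_j^*$ for a pair,
$V_t=2\ep_i^*\cdot(p_1-\kappa_t-\ell_t)$ for label 0, and $V_t=1$ for labels 1
and 2. The vertices and propagators combine into
\begin{subequations}
\label{ND}
\begin{align}
N_{ab}&=\frac{(-1)^r\,V_1\cdots V_r}
{\prod_{t=1}^{a}[(p_1-\ell_t)^2-m_e^2]\;
\prod_{t=b}^{r-1}[(p_1-k_1-k_2-\ell_t)^2-m_e^2]},
\label{N}\\
D_{ab}&=\textstyle\prod_{t=a}^{b}[(p_1-k_1-\ell_t)^2-m_W^2].
\end{align}
\end{subequations}
The photons with label 1 form an ordered list $\alpha$, and those with label 2
form a list $\beta$. We write $f_\alpha$ and $f_\beta$ for the products of their
matrices $f_i$, with later steps to the left. Finally, $t_1$ is the last step
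with label 1, or $0$ if there is none, and $t_2$ is the first step with label 2,
or $r+1$ if there is none.

The complete amplitude, for all $n$, all polarizations and all masses, is
therefore
\begin{subequations}
\label{gen}
\begin{equation}
\M_n=\frac{e^ng_W^2}{2D_Z}\,\bar u(k_1)\ga_\mu P_Lv(k_2)\sum_{\alpha,\beta}
\bar v(p_2)\,f_\beta\,\ga^\mu f_\alpha
\big(E_L^{\alpha\beta}P_L+E_R^{\alpha\beta}P_R\big)u(p_1),
\end{equation}
where $\alpha$ and $\beta$ run over disjoint, possibly empty lists, and
\begin{align}
E_L^{\alpha\beta}&=\sum_{\rm routes}\bigg[\ep_L\sum_{t_1\le a<t_2}N_{aa}
+D_Z\sum_{\substack{a\le b\\ a<t_2,\ t_1\le b}}\frac{N_{ab}}{D_{ab}}\bigg],\\
E_R^{\alpha\beta}&=\sum_{\rm routes}\bigg[\ep_R\sum_{t_1\le a<t_2}N_{aa}
+\frac{m_e^2}{2m_W^2}D_Z\sum_{t_1\le a\le b<t_2}\frac{N_{ab}}{D_{ab}}\bigg].
\label{ER}
\end{align}
\end{subequations}
The outer sums run over the routes with the given $\alpha$ and $\beta$. The
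limits on $a$ and $b$ say that the electron leg admits label 1, the positron leg
admits label 2, $K^{-1}$ admits both, and $\Delta$ admits neither. The terms with
$\ep_L$ and $\ep_R$ are $\M_Z$. Thus $W$ exchange brings no new spinor structure
at any multiplicity, and changes only the scalar coefficients.

For $n=1$ there are three routes. For the labels 1, 2 and 0, the coefficients of
$D_Z$ in $E_L^{\alpha\beta}$ are
\begin{equation}
\frac{d_0-2p_1\cdot q}{2p_1\cdot q\,d_0d_1},\qquad
\frac{d_1-2p_2\cdot q}{2p_2\cdot q\,d_0d_1},\qquad
\frac{p_1\cdot\ep^*}{p_1\cdot q\,d_1}-\frac{p_2\cdot\ep^*}{p_2\cdot q\,d_0}
-\frac{2(p_1-k_1)\cdot\ep^*}{d_0d_1}.
\end{equation}
At $m_e=0$ they reproduce Eqs.~(\ref{one}) and (\ref{coef}), since
$(k_1-p_2)\cdot\ep^*=(p_1-k_2)\cdot\ep^*$.

The reduction goes much further when the fermions are massless and the photons
have equal helicity. We use the spinors of Ref.~\cite{dixon}, for which
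$|p]=P_Lu(p)$, $\langle p|=\bar u(p)P_R$, $\s p=|p\rangle[p|+|p]\langle p|$ and
$\langle a|\ga^\mu|b]\langle c|\ga_\mu|d]=2\an{ac}[db]$. For positive helicity
take $\ep_i^{*\mu}=\langle\xi|\ga^\mu|q_i]/(\sqrt2\an{\xi q_i})$, with a common
reference spinor $\xi$. Then $f_i=\sqrt2\,|q_i][q_i|$, so $\Sigma$ annihilates
angle spinors. This is the case of a self-dual field, in which propagators with
spin can be expressed by the scalar one~\cite{brown} and massless waves are known
exactly~\cite{ward}. Define $\varphi_i=\sqrt2\,e\,\eta_ie^{iq_i\cdot x}$ and, for
arbitrary angle spinors $\la$ and $\la'$,
\begin{equation}
S_i(\la',\la)=\frac{\an{\la'\la}}{\an{\la'q_i}\an{q_i\la}},\qquad
H_\la=\exp\sum_i\varphi_iS_i(\xi,\la).
\end{equation}
Since $e\s A|\la\rangle=\sum_i\varphi_iS_i(\xi,\la)\,\s q_i|\la\rangle$, we have
the operator identities
\begin{equation}
\s\Pi|\la\rangle H_\la=H_\la\,i\s\partial|\la\rangle,\qquad
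H_\la^{-1}\langle\la|\s\Pi=\langle\la|i\s\partial\,H_\la^{-1}.
\label{frame}
\end{equation}
For an ordered list $\sigma=(\sigma_1,\dots,\sigma_r)$ of distinct photons put
$\varphi_\sigma=\varphi_{\sigma_1}\cdots\varphi_{\sigma_r}$ and
\begin{equation}
B_\sigma(\la',\la)=\an{\la'q_{\sigma_r}}\an{q_{\sigma_r}q_{\sigma_{r-1}}}
\cdots\an{q_{\sigma_1}\la},
\label{B}
\end{equation}
which is $\an{\la'\la}$ for the empty list. The Schouten identity gives
$S_i(\xi,\la)-S_i(\xi,\la')=S_i(\la',\la)$. The eikonal identity, Eq.~(3.25) of
Ref.~\cite{my}, states that the sum of $\an{\la'\la}/B_\sigma$ over the orderings
of a set of photons is the product of their factors $S_i(\la',\la)$. Hence
\begin{equation}
H_{\la'}^{-1}H_\la=\prod_i\big[1+\varphi_iS_i(\la',\la)\big]
=\sum_\sigma\varphi_\sigma\frac{\an{\la'\la}}{B_\sigma(\la',\la)},
\label{eik}
\end{equation}
where the sum includes lists of every length.

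At this point the fermion charges can be left free. Replace $(\nu_e,e)$ on the
line $(k_j,p_j)$ by a doublet with charges $(z_j,z_j-1)$, so that $z_1=z_2=0$ in
the neutrino process. Let $\Pi$ act as $i\partial+seA$ on a function of total
degree $s$ in the factors $H$, and set
\begin{equation}
h_1=H_{p_1}^{1-z_1}e^{-ip_1\cdot x},\quad h_1'=H_{k_1}^{z_1}e^{ik_1\cdot x},\quad
h_2=H_{p_2}^{z_2-1}e^{-ip_2\cdot x},\quad h_2'=H_{k_2}^{-z_2}e^{ik_2\cdot x}.
\end{equation}
By Eq.~(\ref{frame}), each function is annihilated by $\s\Pi|p\rangle$, where $p$
is its own momentum, and therefore also by $\Pi^2$. Thus
$\s\Pi|k_1\rangle h_1/\an{p_1k_1}$, $\langle k_1|h_1'$, $\langle p_2|h_2$ and
$\s\Pi|p_2\rangle h_2'/\an{p_2k_2}$ solve the Dirac equations. Their free terms
contain $|p_1]$, $\langle k_1|$, $\langle p_2|$ and $|k_2]$, so they are the four
external waves. Because $\s\Pi|k_1\rangle h_1'=\s\Pi|p_2\rangle h_2=0$, the
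Leibniz rule gives, with $\Phi_j=h_jh_j'$,
\begin{equation}
J^\mu=\frac{\an{k_1|\ga^\mu\s\Pi|k_1}\,\Phi_1}{\an{p_1k_1}},\qquad
J'^\mu=\frac{\an{p_2|\ga^\mu\s\Pi|p_2}\,\Phi_2}{\an{p_2k_2}}.
\label{cur}
\end{equation}
These currents are conserved, so $W=K^{-1}J$. By Eq.~(\ref{split}) and
$\langle k_1|\Sigma=0$, the operator $K$ acts on $\langle k_1|\ga^\mu\chi$ as
$\s\Pi\s\Pi-m_W^2$ acts on $\chi$. The latter commutes with $\s\Pi$ and equals
$\Delta^{-1}$ on angle spinors. Hence $W^\mu$ is $J^\mu$ with $\Phi_1$ replaced
by $\Delta\Phi_1$. We insert this in Eq.~(\ref{MW}), integrate by parts once, and
use
$\an{p_2|\ga_\mu\ga^\rho|p_2}\an{k_1|\ga^\mu\ga^\nu|k_1}
=2\an{p_2k_1}\an{p_2|\ga^\rho\ga^\nu|k_1}$.
All spin dependence goes into a prefactor,
\begin{equation}
\M_W=\frac{g_W^2\an{p_2k_1}^2}{\an{p_2k_2}\an{p_1k_1}}
\int\Phi_2\,\Pi^2\Delta\,\Phi_1 .
\label{scal}
\end{equation}

It remains to find the massive scalar propagator with both ends off shell. For a
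momentum $Q_0$ and a list $\sigma$ put $Q_j=Q_{j-1}-q_{\sigma_j}$,
$d_j=Q_j^2-m_W^2$ and
\begin{equation}
T_\sigma=\frac{(\s Q_r\s Q_{r-1}-m_W^2)\cdots(\s Q_2\s Q_1-m_W^2)
(\s Q_1\s Q_0-m_W^2)}{d_r\cdots d_1d_0},
\label{T}
\end{equation}
with $T_\sigma=1/d_0$ for the empty list. On spinors of one chirality this is a
product of $2\times2$ matrices. We shall prove
\begin{equation}
H_{\la'}^{-1}\,\Pi^2\Delta\,H_\la e^{-iQ_0\cdot x}=\sum_\sigma\varphi_\sigma
\frac{\an{\la'|\s Q_rT_\sigma\s Q_0|\la}}{B_\sigma(\la',\la)}\,e^{-iQ_0\cdot x}.
\label{prop}
\end{equation}
Matrix factors of this type occur in the on-shell amplitudes of
Refs.~\cite{frt,los}, which correspond to the residue at $d_0=d_r=0$.

First, $\an{\la'\la}\Pi^2=\an{\la'|\s\Pi\s\Pi|\la}$, so Eqs.~(\ref{frame}) and
(\ref{eik}) give
\begin{equation}
H_{\la'}^{-1}\,\Pi^2H_\la e^{-iQ_0\cdot x}=\sum_\sigma\varphi_\sigma
\frac{\an{\la'|\s Q_r\s Q_0|\la}}{B_\sigma(\la',\la)}\,e^{-iQ_0\cdot x}.
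\label{box}
\end{equation}
Next, along a list put $|\la_0\rangle=|\la\rangle$ and
$|\la_j\rangle=|q_{\sigma_j}\rangle$, and define successively
\begin{equation}
c_0=\frac1{d_0},\qquad |y_j]=\sum_{l=0}^jc_l\,\s Q_l|\la_l\rangle,\qquad
c_j=\frac{[q_{\sigma_j}\,y_{j-1}]}{d_j}.
\end{equation}
These quantities depend only on the first $j$ entries of the list. They obey
$d_j|y_j]=(d_j+\s Q_j\s q_{\sigma_j})|y_{j-1}]$, and the matrix in parentheses is
$\s Q_j\s Q_{j-1}-m_W^2$. Therefore $|y_r]=T_\sigma\s Q_0|\la\rangle$. They also
obey
$\s Q_j|y_j]-\s Q_{j-1}|y_{j-1}]=(Q_j^2-d_j)c_j|\la_j\rangle
=m_W^2c_j|\la_j\rangle$.
Summing over $j$, we find
\begin{equation}
\s Q_r|y_r]-m_W^2\sum_{l=0}^rc_l|\la_l\rangle=|\la\rangle .
\label{tel}
\end{equation}
Now consider the function
\begin{equation}
\phi=\sum_\sigma
\frac{c_r\,\varphi_\sigma}{\an{\la_r\la_{r-1}}\cdots\an{\la_1\la_0}}\,
H_{\la_r}e^{-iQ_0\cdot x},
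\end{equation}
in which the photons of $\sigma$ are omitted from $H_{\la_r}$. Since
$\eta_i^2=0$, they also drop out of every operator acting on that term. Each term
is a constant times $H_{\la_r}e^{-iQ_r\cdot x}$, so Eqs.~(\ref{eik}) and
(\ref{box}) apply to it. They append a second list to the first, and the two
denominators multiply to the $B_\sigma$ of the joined list. We collect the terms
with the same joined list, denoting by $l$ the position of the joint:
\begin{subequations}
\begin{align}
H_{\la'}^{-1}\phi&=\sum_\sigma\frac{\varphi_\sigma\,e^{-iQ_0\cdot x}}
{B_\sigma(\la',\la)}\sum_{l=0}^rc_l\an{\la'\la_l},\\
H_{\la'}^{-1}\Pi^2\phi&=\sum_\sigma\frac{\varphi_\sigma\,e^{-iQ_0\cdot x}}
{B_\sigma(\la',\la)}\,\langle\la'|\s Q_r|y_r].
\label{last}
\end{align}
\end{subequations}
Equations~(\ref{tel}) and (\ref{eik}) now show that
$(\Pi^2-m_W^2)\phi=H_\la e^{-iQ_0\cdot x}$. Thus
$\phi=\Delta H_\la e^{-iQ_0\cdot x}$, and Eq.~(\ref{last}) is Eq.~(\ref{prop}).

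For the neutrino process we use Eq.~(\ref{prop}) in Eq.~(\ref{scal}) with
$\la=p_1$, $\la'=p_2$, $Q_0=p_1-k_1$ and $Q_n=k_2-p_2$. The relations
$\s Q_0|p_1\rangle=|k_1]\an{p_1k_1}$ and
$\langle p_2|\s Q_n=\an{p_2k_2}[k_2|$ cancel the denominator of the prefactor.
The $Z^0$ part follows from the limit $m_W\to\infty$ of the same calculation. In
that limit $-m_W^2T_\sigma\to1$ and $-m_W^2W^\mu\to J^\mu$, so that
$-m_W^2\M_W\to D_Z\M_Z/\ep_L$ by Eq.~(\ref{fv}). The full amplitude for a
left-handed electron and $n$ photons of positive helicity is thus
\begin{equation}
\M_n^{+\cdots+}=\frac{(\sqrt2\,e)^ng_W^2}{D_Z}\,\an{p_2k_1}^2\sum_\sigma
\frac{[k_2|\,\ep_L+D_ZT_\sigma\,|k_1]}
{\an{p_2q_{\sigma_n}}\an{q_{\sigma_n}q_{\sigma_{n-1}}}\cdots\an{q_{\sigma_1}p_1}},
\label{main}
\end{equation}
where $\sigma$ runs over the $n!$ orderings. A massless right-handed electron
does not couple to the $W$.

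The whole effect of the $W$ diagrams in Eq.~(\ref{main}) is the substitution
$\ep_L\to\ep_L+D_ZT_\sigma$. For each ordering, the $(n+1)(n+2)/2$ positions of
the weak vertices and all the magnetic terms have merged into one term. This term
contains no reference spinor and no electron propagator with two or more photons.
The poles in $\an{q_iq_j}$ cancel in the sum, since the left side of
Eq.~(\ref{prop}) has none. As a check, evaluating the $W$ part of Eq.~(\ref{one})
with $\xi=p_2$ gives
\begin{equation}
\sqrt2\,eg_W^2\an{p_2k_1}^2\,
\frac{d_0[k_2k_1]+[k_2q]\an{qp_1}[k_1p_1]}{\an{p_2q}\an{qp_1}\,d_0d_1},
\end{equation}
which agrees with Eq.~(\ref{main}) because
$\s Q_1\s Q_0-m_W^2=d_0-\s q\s Q_0$.

For general charges, $\Phi_1$ has the extra factor
$(H_{p_1}^{-1}H_{k_1})^{z_1}=\prod_i[1+z_1\varphi_iS_i(p_1,k_1)]$, and $\Phi_2$
has the extra factor $\prod_i[1+z_2\varphi_iS_i(k_2,p_2)]$. Their terms are plane
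waves, so Eq.~(\ref{prop}) applies again. Up to mixing-matrix elements, the
$W$-exchange amplitude is
\begin{equation}
\M_W^{+\cdots+}=\frac{(\sqrt2\,e)^ng_W^2\an{p_2k_1}^2}{\an{p_2k_2}\an{p_1k_1}}
\sum_{I,\sigma,I'}\frac{\an{p_2|\s Q_rT_\sigma\s Q_0|p_1}}{B_\sigma(p_2,p_1)}
\prod_{i\in I}z_1S_i(p_1,k_1)\prod_{i\in I'}z_2S_i(k_2,p_2).
\label{charges}
\end{equation}
The sum runs over the divisions of the photons into two sets $I$, $I'$ and an
ordered list $\sigma$, and $Q_0=p_1-k_1-\sum_{i\in I}q_i$. For $n=1$ the residue
at $(p_1-k_1)^2=m_W^2$ is proportional to
$z_2-k_2\cdot q/[(p_1-k_1)\cdot q]$, which is the known radiation
zero~\cite{bkb}.

For photons of negative helicity take
$\ep_i^{*\mu}=[\xi|\ga^\mu|q_i\rangle/(\sqrt2[\xi q_i])$ and exchange the two
kinds of brackets in $H_\la$. Equation~(\ref{cur}) becomes
$J^\mu=[p_1|\ga^\mu\s\Pi|p_1]\Phi_1/[p_1k_1]$ and
$J'^\mu=[k_2|\ga^\mu\s\Pi|k_2]\Phi_2/[p_2k_2]$, and the other steps are
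unchanged. In Eqs.~(\ref{main}) and (\ref{charges}) one therefore replaces
$\an{p_2k_1}^2$ by $[k_2p_1]^2$ and exchanges angle and square brackets
everywhere else.

The crossed processes need no new calculation. In Eq.~(\ref{gen}) a photon becomes
incoming under $q_i\to-q_i$ and $\ep_i^*\to\ep_i$. The positron becomes an
outgoing electron under $p_2\to-p_2$ and $\bar v\to\bar u$, and the antineutrino
becomes an incoming neutrino under $k_2\to-k_2$ and $v\to u$. Up to an overall
sign, this gives $\ga e^-\to\nu_e\bar\nu_ee^-$ and $\nu_ee^-\to\nu_ee^-$ with any
number of further photons. The decay $\mu^-\to\nu_\mu\bar\nu_ee^-+n\ga$ follows
on crossing the positron, dropping $\ep_L$ and $\ep_R$, using $m_\mu$ in the
first product of Eq.~(\ref{N}), and writing $m_em_\mu$ for the explicit factor
$m_e^2$ in Eq.~(\ref{ER}). Crossing Eq.~(\ref{charges}) gives
$d\bar u\to e^-\bar\nu_e+n\ga$ with the $W$ off shell. All the formulas are
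rational identities in $m_W^2$ and $m_Z^2$, so constant widths can be included
through complex masses.

Equation~(\ref{main}) also shows how the radiation changes with energy. At low
energy $D_ZT_\sigma\to1$, as in the Fermi theory. Where $m_W$ is negligible,
which is the regime of Refs.~\cite{my,mahlon}, the product~(\ref{T}) collapses to
$\s Q_n\s Q_0/(Q_n^2Q_0^2)$. In both limits $T_\sigma$ is independent of the
ordering, and the sum gives one eikonal factor for each photon. Between them,
for momentum transfers of order $m_W$, the ordering dependence of $T_\sigma$
contains the whole departure from this pattern. The single-product form has been
established here only at tree level, for massless fermions and equal photon
helicities. For mixed helicities or massive electrons the reduced amplitude is
Eq.~(\ref{gen}), whose coefficients remain sums over routes.

\end{document}
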